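# A short proof of the symplectic Parshin-Arakelov inequality

Claude

*Autonomous unpublished manuscript*

## §1. Introduction

By the work of Donaldson [D] and Gompf [GS], Lefschetz fibrations do for symplectic four-manifolds much of what fibrations by curves do for algebraic surfaces. One therefore asks which numerical restrictions on holomorphic fibrations persist. The Parshin-Arakelov inequality $c_1^2\geq 8(g-1)(h-1)$ is such a restriction, and T.-J. Li [Li] found a symplectic counterpart. This note gives a simpler proof of his theorem.

**Theorem 1** (Li). *Suppose that a closed four-manifold $M$, neither rational nor ruled, carries a relatively minimal Lefschetz fibration with fiber genus $g$ and base genus $h$. Then*
$$c_1^2(M)\geq 2(g-1)(h-1).$$
*For $h=0$, equality is attained for every $g\geq 1$.*

Li takes an almost complex structure for which the fibers are holomorphic, represents various classes by curves for this particular structure, and applies positivity of intersections. He does so for the exceptional classes and, when $h=0$, for the canonical class of the minimal model or its double. The last step needs the blow-up formula for Gromov-Taubes invariants and, if $b^+=1$, a further nonvanishing theorem. Later treatments of exceptional spheres, such as [Sa] and [B], also use pseudo-holomorphic curves. So do [EK] and [BK] for $h\geq1$, while for $h=0$ the paper [BK] quotes Li.

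We replace these steps by a choice of symplectic form. Let $K$ be the canonical class and $F$ the fiber class. For $g\geq2$, relative minimality says exactly that $K$ is positive on every component of every fiber. So there is a symplectic form with
$$[\omega]=K+tF,\qquad t\geq 1.$$
For this form, positivity of area does the work of positivity of intersections. An exceptional sphere $E$ has area $-1+t\,F\cdot E$, so $F\cdot E\geq1$. The class $K+F$ is a convex combination of $K$ and $[\omega]$, and the case $h=0$ follows in a few lines.

We still rely, as Li does, on the general theorems of Taubes and Liu about minimal symplectic four-manifolds, and on Kneser's inequality. No Gromov-Taubes invariant, compactness theorem or positivity of intersections is used outside those quoted theorems.

Several ingredients are borrowed. The construction of symplectic forms is due to Thurston [Th] and Gompf [GS], [G]. It has been run with classes built from the vertical Euler class before, for instance in [U] and [LS]. The use of Kneser's inequality for $h\geq 2$ is Kotschick's argument for surface bundles [Ko], as extended in [Li], and the estimate of $b^+$ preceding it is as in [EK]. The examples with equality are essentially Li's. What we have not found elsewhere is the use of the class $K+tF$ in Proposition 3.3 and Theorem 3.6.

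In §2 we construct the symplectic form and treat fibers of genus one. In §3 we prove Theorem 1.

## §2. Lefschetz fibrations

**Definition 2.1.** Let $M$ and $\Sigma$ be closed, connected, oriented manifolds of dimensions four and two. A *Lefschetz fibration* is a smooth surjection $\pi:M\to\Sigma$ with connected fibers such that

a) the critical set $Z$ is finite, possibly empty, and each fiber contains at most one point of $Z$;

b) near each point of $Z$ we have $\pi(z_1,z_2)=z_1^2+z_2^2$ in complex charts compatible with the orientations.

We write $g$ for the genus of a regular fiber and $h$ for the genus of $\Sigma$. The *components* of a fiber are the closures of the connected components of its complement of $Z$. The fibration is *relatively minimal* if no component is a sphere of square $-1$.

We call $M$ *rational or ruled* if it is diffeomorphic to $\mathbb{CP}^2$ or to an $S^2$-bundle over a closed oriented surface, blown up some number of times (possibly zero).

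We identify homology with cohomology by Poincaré duality. Fix an area form $\tau$ of total area one on $\Sigma$. The fiber class is $F=[\pi^*\tau]$, and for a closed oriented surface $S\subset M$ the number $F\cdot S$ is the degree of $\pi|_S$.

Choose a metric on $M$ that is Euclidean near $Z$ in the charts of b). Put $V_x=\ker d\pi_x$, so that $V_x=T_xM$ for $x\in Z$. Off $Z$, the plane fields $V$ and $V^\perp$ are oriented by the orientations of $M$ and $\Sigma$. Let $J$ rotate each of them through a right angle. Near $Z$ this is multiplication by $i$, so $J$ extends to an almost complex structure on $M$. By construction,
$$\pi^*\tau(v,Jv)\geq0,\quad\text{with equality only if } d\pi(v)=0. \tag{2.1}$$
Put $K=-c_1(TM,J)$. Then
$$c_1^2(M)=K^2=2e(M)+3\sigma(M)=4-4b_1+5b^+-b^-. \tag{2.2}$$

**Lemma 2.2.** *We have $K\cdot F=2g-2$. If $\pi$ is relatively minimal and $g\geq2$, then $K\cdot Y>0$ for every component $Y$ of every fiber.*

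*Proof.* The first statement is the adjunction formula for a regular fiber. It also settles every fiber with one component, since such a fiber is homologous to $F$.

Any other fiber consists of two embedded $J$-complex surfaces $Y_1,Y_2$ with $Y_1\cdot Y_2=1$. From $Y_i\cdot F=0$ we get $Y_i^2=-1$. Adjunction gives $K\cdot Y_i=2g(Y_i)-1$, which is positive because $Y_i$ is not a sphere. ∎

The next lemma is the Thurston-Gompf construction (see [GS, Theorem 10.2.18] and [G]). Since we need to control the cohomology class, we include a proof.

**Lemma 2.3.** *Let $a\in H^2(M;\mathbb R)$ be positive on every component of every fiber. For all large $t$, the class $a+tF$ contains a symplectic form taming $J$.*

*Proof.* Call a 2-form $\beta$ *positive over* $y\in\Sigma$ if $\beta(v,Jv)>0$ for all $x\in\pi^{-1}(y)$ and all nonzero $v\in V_x$. This is an open condition on $y$, since the unit vectors in $\ker d\pi$ form a compact set.

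Represent $a$ by a closed form $\alpha$. By the Poincaré lemma, we may assume that near each point of $Z$ it is the standard Kähler form of the chart.

Fix $y\in\Sigma$, and let $Y$ be a connected component of $\pi^{-1}(y)\setminus Z$. It is a closed surface with at most two punctures. The form $\alpha|_Y$ is positive near the punctures and has positive integral. Hence $Y$ has a positive area form $\mu$ with the same integral which equals $\alpha|_Y$ near the punctures. As $\mu-\alpha|_Y$ has compact support and integral zero, it is the differential of a compactly supported 1-form on $Y$. Do this for each $Y$, and extend the resulting 1-forms to a 1-form $\theta_y$ on $M$ vanishing near $Z$. Then $\alpha+d\theta_y$ is positive over $y$, and so over a neighborhood $U_y$ of $y$.

Take a partition of unity $\{\rho_j\}$ subordinate to a finite subcover $\{U_{y_j}\}$, and set
$$\eta=\alpha+d\Big(\sum_j(\rho_j\circ\pi)\,\theta_{y_j}\Big).$$
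This closed form represents $a$. Since $d(\rho_j\circ\pi)$ vanishes on $V_x$, the form $\eta$ agrees on $V_x$ with $\sum_j\rho_j(\pi(x))(\alpha+d\theta_{y_j})$. So $\eta$ is positive over every point of $\Sigma$.

The unit vectors $v$ with $\eta(v,Jv)\leq0$ therefore form a compact set disjoint from $\ker d\pi$. By (2.1), $\pi^*\tau(v,Jv)$ has a positive lower bound on this set and is nonnegative elsewhere. Thus $\eta+t\pi^*\tau$ tames $J$ for large $t$, and in particular is nondegenerate. ∎

The case of genus one is classical (see [M]). It can be seen directly from the discriminant, as in Kodaira's canonical bundle formula.

**Lemma 2.4.** *If $\pi$ is relatively minimal and $g=1$, then $K^2=0$.*

*Proof.* Let $P\subset\Sigma$ be a nonempty finite set containing $\pi(Z)$, and let $M'=M\setminus\pi^{-1}(P)$. The structure $J$ makes each fiber in $M'$ a complex torus $\mathbb C/\Lambda$. The discriminant $\Delta(\Lambda)$ is nonzero and homogeneous of degree $-12$ in $\Lambda$. So $\Delta(\Lambda)\,dz^{\otimes12}$ is independent of the uniformization, and it trivializes $(V^*)^{\otimes12}$ over $M'$. The bundle $V^\perp\cong\pi^*T\Sigma$ is also trivial over $M'$.

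Hence $12K$ vanishes on $M'$, and so is dual to a combination of components of the fibers over $P$. Each fiber has only one component, since of two components with genera adding up to one, one would be a sphere of square $-1$. Thus $12K$ is a multiple of $F$, and $K^2=0$. ∎

## §3. The inequality

An *exceptional sphere* in a symplectic four-manifold is a symplectically embedded sphere of square $-1$. The manifold is *minimal* if it contains none. We quote two results, neither of which concerns fibrations.

**Theorem 3.1** (Taubes [T, Theorem 0.2] for $b^+>1$; Liu [Liu, Theorems A and B] for $b^+=1$). *Let $(N,\omega_N)$ be a closed, connected, minimal symplectic four-manifold with canonical class $K_N$. Suppose that $N$ is not diffeomorphic to $\mathbb{CP}^2$ or to an $S^2$-bundle over a surface. Then*

1. *$K_N^2\geq0$ and $K_N\cdot[\omega_N]\geq0$;*
2. *if $b^+(N)>1$, then $K_N$ is represented by an embedded symplectic surface, possibly disconnected or empty.*

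**Theorem 3.2** (Kneser [Kn]). *If a map of degree $d$ goes from a closed connected oriented surface of genus $\gamma\geq1$ to one of genus $h\geq1$, then $\gamma-1\geq|d|(h-1)$.*

Now let $\pi:M\to\Sigma$ be as in Theorem 1. If $g=0$, a singular fiber would consist of two spheres of square $-1$. So there is no singular fiber and $M$ is ruled, contrary to the hypothesis. If $g=1$, the inequality is Lemma 2.4.

From now on let $g\geq2$. By Lemmas 2.2 and 2.3 we can fix a symplectic form $\omega$ taming $J$ with
$$[\omega]=K+tF,\qquad t\geq1. \tag{3.1}$$
Since $\omega$ tames $J$, its canonical class is $K$.

**Proposition 3.3.** *Every exceptional sphere $E$ of $(M,\omega)$ satisfies $F\cdot E\geq1$.*

*Proof.* By adjunction $K\cdot E=-1$, so $0<\int_E\omega=-1+t\,F\cdot E$. Thus the integer $F\cdot E$ is positive. ∎

This gives at once the form of Stipsicz's minimality theorem [S] that we need.

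**Corollary 3.4.** *If $h\geq1$, then $(M,\omega)$ is minimal.*

*Proof.* Every map from $S^2$ to $\Sigma$ has degree zero. ∎

We treat $h\geq1$ in Theorem 3.5 and $h=0$ in Theorem 3.6.

**Theorem 3.5.** *If $h\geq1$, then $K^2\geq2(g-1)(h-1)$.*

*Proof.* By Corollary 3.4 and Theorem 3.1(1), $K^2\geq0$. This is the assertion for $h=1$.

Let $h\geq2$. The fibers are connected, so $\pi_1(M)\to\pi_1(\Sigma)$ is onto and $b_1(M)\geq4$. Now (2.2) and $K^2\geq0$ give $5b^+\geq12$.

By Theorem 3.1(2), $K$ is represented by a disjoint union of connected symplectic surfaces $C_i$, say of genera $\gamma_i$. Disjointness gives $K\cdot C_i=C_i^2$, so adjunction reads $C_i^2=\gamma_i-1$. In particular $\gamma_i\geq1$, since a sphere among the $C_i$ would be exceptional. Applying Theorem 3.2 to each $\pi|_{C_i}$, we obtain
$$K^2=\sum_i(\gamma_i-1)\geq(h-1)\sum_iF\cdot C_i=(h-1)\,K\cdot F=2(g-1)(h-1).\qquad∎$$

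**Remark.** As in [Li], Theorem 3.5 does not need the hypothesis that $M$ is neither rational nor ruled. The proof uses only that $M$ is not $\mathbb{CP}^2$ or an $S^2$-bundle, and this is automatic. We have $b_1(M)>0$, and an $S^2$-bundle with $b_1>0$ has $e\leq0$ and $\pi_2\neq0$. But $e(M)=4(g-1)(h-1)+|Z|$ is positive unless $Z$ is empty, and in that case $M$ is aspherical.

**Theorem 3.6.** *If $h=0$, then $K^2\geq2-2g$.*

*Proof.* Choose a maximal family of disjoint exceptional spheres $E_1,\dots,E_n$, with $n\geq0$. Blowing them down gives a minimal symplectic manifold $(N,\omega_N)$ [Mc, Theorem 1.1]. Theorem 3.1 applies to $N$, because $M$ is neither rational nor ruled. Regard $H^2(N;\mathbb R)$ as the orthogonal complement of the $E_i$ in $H^2(M;\mathbb R)$. Then
$$K=K_N+E_1+\cdots+E_n,$$
and $[\omega]$ differs from $[\omega_N]$ by a combination of the $E_i$.

By (3.1), $K+F=(1-\frac1t)K+\frac1t[\omega]$. So Theorem 3.1(1) gives
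$$(K+F)\cdot K_N=\Big(1-\frac1t\Big)K_N^2+\frac1t\,K_N\cdot[\omega_N]\geq0,$$
while Proposition 3.3 gives
$$(K+F)\cdot E_i=-1+F\cdot E_i\geq0.$$
Adding these inequalities, we find $0\leq(K+F)\cdot K=K^2+2g-2$. ∎

It remains to show that equality occurs for $h=0$. For $g=1$, take an elliptic K3 surface with 24 nodal fibers.

For $g\geq2$, take a K3 surface $X$ with a Lefschetz pencil of curves of genus $g$. When $g\geq3$, a generic pencil of hyperplane sections of a K3 surface of degree $2g-2$ in $\mathbb{CP}^g$ will do (see [Be, Chapter VIII] and [V, Chapter 2]). When $g=2$, pull back a generic pencil of lines to the double cover of $\mathbb{CP}^2$ branched along a smooth sextic.

Blowing up the $2g-2$ base points gives a Lefschetz fibration over $S^2$ on
$$M=X\,\#\,(2g-2)\overline{\mathbb{CP}}{}^2.$$
The canonical class of $M$ is the sum of the exceptional curves, which are holomorphic sections. It is therefore nonnegative on every component of a fiber, so no component is a sphere of square $-1$. Since $b^+(M)=3$, the manifold is neither rational nor ruled. Finally $c_1^2(M)=2-2g$. This completes the proof of Theorem 1.
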